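\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Commuting homotopy limits and smash products by finite approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\sma}{\wedge}
\newcommand{\wH}{\widetilde{H}}

\DeclareMathAlphabet{\matheurm}{U}{eur}{m}{n}
\newcommand{\SPECTRA}{\matheurm{SPECTRA}}
\newcommand{\GROUPOIDS}{\matheurm{GROUPOIDS}}
\newcommand{\Or}{\matheurm{Or}}

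\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\begin{abstract}
L\"uck, Reich and Varisco gave conditions under which smashing with a
proper $G$-$CW$-complex over the orbit category commutes with homotopy
limits of spectra in a range of degrees. We give a short proof of their
theorem. Once the orbit category is enlarged to a suitable topological
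category, their homological assumption allows us to replace the double
suspension of the complex by a finite complex in the relevant range. For
finite complexes the theorem is formal. The argument covers the entire
stated range of degrees, and also the version for almost finitely
generated homology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: Introduction}

Let $\bfE$ be a diagram of spectra and let $X$ be a $CW$-complex. The
comparison map
\[
X_+ \sma \operatorname{holim} \bfE \to \operatorname{holim} (X_+ \sma \bfE)
\]
is a weak equivalence if $X$ is finite. It is still one if $X$ merely has
degreewise finitely generated homology, provided that the spectra have a
common lower bound and the homotopy limit is finite dimensional. The
reason is that such an $X$ can be stably approximated by finite complexes.
L\"uck, Reich and Varisco~\cite{LRV} proved an equivariant generalization
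by homological algebra. Our aim is to show that it holds for the same
reason as the non-equivariant statement.

The formulation requires some notation. Let $G$ be a discrete group with
orbit category $\Or(G)$, and write $Z_GH$ for the centralizer of a
subgroup~$H$. We view a $G$-$CW$-complex $X$ as the contravariant functor
$G/H \mapsto X^H$. The \emph{transport groupoid} $\calg^G(S)$ of a
$G$-set $S$ has object set $S$, and its morphisms $s \to s'$ are the
elements $g \in G$ with $gs = s'$. A functor from groupoids to spectra is
a \emph{homotopy functor} if it takes equivalences to weak equivalences.
We denote by $\bfr \colon \bfD \to \bfR\bfD$ the natural weak equivalence
from a spectrum to an $\Omega$-spectrum.

Given a small category $\cali$, a contravariant $\cali$-$CW$-complex $Y$
and a functor
$\bfE \colon \cali^{\op} \times \Or(G) \to \Omega\text{-}\SPECTRA$, the
formula $x \sma \phi \mapsto \bigl(y \mapsto \bfr(x \sma \phi(y))\bigr)$
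defines a map of spectra
\[
\bft \colon X_+ \sma_{\Or(G)} \map_{\cali}(Y_+,\bfE) \to
\map_{\cali}\bigl(Y_+,\bfR(X_+ \sma_{\Or(G)} \bfE)\bigr).
\]
Homotopy limits correspond to the case $Y = E\cali$, where all values of
$Y$ are contractible.

\begin{theorem}[{\cite[Theorem~1.2]{LRV}}]
\label{the: main}
Let $X$, $Y$ and $\bfE$ be as above. Assume that
$\bfE = \bfF \circ (\id \times \calg^G)$ for a functor
$\bfF \colon \cali^{\op} \times \GROUPOIDS \to \SPECTRA$ such that every
$\bfF(c,-)$ is a homotopy functor. Let $d \ge 0$, $n$ and $N$ be integers
for which the following hold:
\begin{enumerate}
\item[(A)] The dimension of $Y$ is at most $d$.
\item[(B)] We have $\pi_q(\bfE(c,G/H)) = 0$ for all $c$, all $H$ and all $q < N$.
\item[(C)] The isotropy groups of $X$ are finite and lie in finitely many
conjugacy classes.
\item[(D)] The group $H_p(Z_GH \backslash X^H;\bbZ)$ is finitely generated
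whenever $H$ is finite and $p \le n+d-N$.
\end{enumerate}
Then $\pi_p(\bft)$ is bijective for all $p \le n$.
\end{theorem}

The proof is completed in Section~\ref{sec: Commuting}. A small
modification, explained in Section~\ref{sec: Almost}, gives the companion
result. Following~\cite{LRV}, call an abelian group $A$ \emph{almost
trivial} if a positive integer annihilates it, and \emph{almost finitely
generated} if $\tors A$ is almost trivial and $A/\tors A$ is finitely
generated. An \emph{almost isomorphism} is a homomorphism with almost
trivial kernel and cokernel.

\begin{addendum}[{\cite[Addendum~1.3]{LRV}}]
\label{add: almost}
If the groups in {\rm (D)} are only almost finitely generated, then
$\pi_p(\bft)$ is an almost isomorphism for all $p \le n$.
\end{addendum}

These results were motivated by assembly maps for topological cyclic
homology, for which see~\cite{LRRV}. The only earlier proof known to us is
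the one in~\cite{LRV}. It first reduces to products by induction over the
skeleta of~$Y$, and then to Bredon homology by comparing equivariant
Atiyah-Hirzebruch spectral sequences. Next it passes to modules over a
quotient of the orbit category, and uses that these form a noetherian
category to find chain complexes of finite type. The addendum takes a
second comparison of spectral sequences.

We use no spectral sequence and no homological algebra over a category.
Instead we regard the natural transformations between transport groupoids
as paths. This turns $\Or(G)$ into a topological category over which $X$
and $\bfE$ both extend. The path components of its morphism spaces are the
sets $Z_GH \backslash (G/L)^H$, so (D) says that the cellular homology of
the extension of $X$ is finitely generated. After two suspensions, the
Hurewicz theorem lets us approximate this extension by a finite complex.

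The individual techniques are known. Building finite skeleta with the
Hurewicz theorem is Wall's method~\cite{Wall}; a stable counterpart is the
theory of almost perfect modules~\cite[Section~7.2.4]{Lurie}. For the
non-equivariant case of products see Adams~\cite[Part~III,
Theorem~15.2]{Adams}. Our topological category is a variant of the
indexing category for orbispaces of Gepner and Henriques~\cite{GH}, and
the extension of $X$ is a variant of the quotient orbispace described
in~\cite[Section~1]{LPS}. The device that makes a homotopy functor
continuous goes back to Waldhausen~\cite[Section~3.1]{Waldhausen}; see
also~\cite{RSS}. What we add is the observation that together they prove
Theorem~\ref{the: main}. No result of~\cite{LRV} is used.

One step relies on Serre's classical theorem that a simply connected space
with degreewise finitely generated homology has finitely generated
homotopy groups~\cite{Serre}. For Theorem~\ref{the: main} it serves only
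to show that $\pi_n(\bft)$ is injective. This point needs separate
attention, because an isomorphism of $E^2$-terms in total degrees $\le n$,
as in the proof of~\cite[Lemma~5.1]{LRV}, gives in general only a
surjection in degree~$n$. The issue disappears when (D) holds in all
degrees. The following example shows that some input of this kind is
unavoidable.

\begin{example}
\label{exa: Serre}
Theorem~\ref{the: main} implies that the stable stem $A = \pi_j(\bbS)$,
$j \ge 1$, is finitely generated. Let $G$ be trivial and let $\cali$ have
object set $A$ and only identity morphisms. Let $Y$ and $\bfE$ be constant
with values a point and $\bfR\bbS$. Choose $k \ge j+2$, and form $X$ by
attaching a $(k+j+1)$-cell to $S^k$ along each element of
$\pi_{k+j}(S^k) = A$. The assumptions hold with $d = N = 0$ and $n = k+j$.

For a connective spectrum $\bfD$, the summand $\pi_n(X \sma \bfD)$ of
$\pi_n(X_+ \sma \bfD)$ is the quotient of $\pi_j(\bfD)$ by the subgroup
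generated by all $a \cdot x$ with $a \in A$ and $x \in \pi_0(\bfD)$. It
vanishes for $\bfD = \bfR\bbS$. As $\pi_n(\bft)$ is injective, it also
vanishes for $\bfD = \prod_A \bfR\bbS$. Hence
$(a)_{a \in A} \in \prod_A A$ is a finite sum $\sum a_i \cdot x_i$ with
$x_i \in \prod_A \bbZ$, and the $a_i$ generate~$A$.
\end{example}

\section{Basics about spaces and spectra over a topological category}
\label{sec: Basics}

In this section we fix conventions and record the formal properties
of~$\bft$. Spaces are compactly generated and weak Hausdorff, and singular
homology has integral coefficients. A spectrum is a sequence of pointed
spaces $D(k)$ with structure maps $D(k) \sma S^1 \to D(k+1)$. Maps of
spectra are strict, constructions are performed levelwise, and weak
equivalences are the $\pi_*$-isomorphisms. A spectrum is
\emph{$l$-connective} if its homotopy groups vanish in degrees~$< l$. The
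functor $\bfR$ is given by the reduced mapping telescopes
$(\bfR\bfD)(k) = \operatorname{hocolim}_j \Omega^j D(j+k)$; in particular
$\bfR(*) = *$. We use freely that cofibre sequences of spectra are fibre
sequences, and that homotopy groups commute with wedges and with colimits
of sequences of cofibrations, see~\cite[Section~7]{MMSS}.

Let $\calc$ be a small topological category whose morphism spaces
$\calc(S,T)$ are $CW$-complexes, for example an ordinary category.
Functors on $\calc$ are assumed continuous. A \emph{$\calc$-$CW$-complex}
is a contravariant functor to spaces obtained from the empty functor by
attaching cells $\calc(-,S) \times D^k$ in order of dimension. If we start
from the one-point functor instead, we get a pointed functor, which we
call a \emph{$\calc$-complex}. The base point does not count as a cell,
and maps and homotopies of $\calc$-complexes are pointed. A complex is
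\emph{finite} if it has finitely many cells. We call a complex
\emph{simply connected}, or a map \emph{$k$-connected}, if this holds at
every object of~$\calc$.

A map from $\calc(-,S) \times D^k$ to $P$ is the same as a map
$D^k \to P(S)$. Consequently cellular approximation and Whitehead's
theorem hold with their usual proofs, see~\cite{Piacenza}. Attaching cells
to kill relative homotopy groups and applying Whitehead's theorem gives
the following familiar statement.

\begin{lemma}
\label{lem: CW}
Let $k \ge 2$. A $(k-1)$-connected map $K \to P$ of simply connected
$\calc$-complexes extends to a homotopy equivalence $P' \to P$, where $P'$
arises from its subcomplex $K$ by attaching cells of dimension $\ge k$
along pointed maps.
\end{lemma}

For a covariant functor $\bfD$ from $\calc$ to pointed spaces or spectra,
$P \sma_{\calc} \bfD$ is the coend of $P(S) \sma \bfD(T)$. In the variable
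$P$ it commutes with colimits and with smashing with a pointed space, and
$\calc(-,S)_+ \sma_{\calc} \bfD = \bfD(S)$.

Call a functor $\bfT$ from $\calc$-complexes to spectra \emph{excisive} if
$\bfT(*) = *$, if it takes homotopy equivalences to weak equivalences, and
if
\[
\bfT(K) \to \hofib\bigl(\bfT(P) \to \bfT(P/K)\bigr)
\]
is a weak equivalence for every subcomplex $K \subset P$. Then $\pi_*\bfT$
is a reduced homology theory, for which we do not require the wedge axiom.
Its long exact sequences and suspension isomorphisms are natural
in~$\bfT$.

Now let $Y$ be an $\cali$-$CW$-complex of dimension $\le d$, and let
$\bfE$ be a functor from $\cali^{\op} \times \calc$ to $N$-connective
$\Omega$-spectra. The formula of the introduction defines a natural map
\[
\bft \colon \bfA(P) = P \sma_{\calc} \map_{\cali}(Y_+,\bfE) \to
\map_{\cali}\bigl(Y_+,\bfR(P \sma_{\calc} \bfE)\bigr) = \bfB(P).
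\]

\begin{lemma}
\label{lem: formal}
\begin{enumerate}
\item \label{formal: excisive}
The functors $\bfA$ and $\bfB$ are excisive, and they preserve objectwise
weak equivalences in the variable~$\bfE$.
\item \label{formal: connective}
If $P$ has no cells of dimension $< k$, then $\bfA(P)$ and $\bfB(P)$ are
$(k+N-d)$-connective.
\item \label{formal: finite}
If $P$ is finite, then $\bft$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $- \sma_{\calc} \bfD$ preserves homotopies and cofibre
sequences, so it is excisive. The skeleta of $P$ filter
$P \sma_{\calc} \bfD$, and the $j$-th quotient is a wedge of spectra
$S^j \sma \bfD(S)$, one for each $j$-cell. Hence $P \sma_{\calc} -$
preserves weak equivalences, and it raises connectivity by at least $k$ in
the situation of~\eqref{formal: connective}.

Dually, let $\bfD$ be a contravariant functor from $\cali$ to
$\Omega$-spectra. The skeleta of $Y$ exhibit $\map_{\cali}(Y_+,\bfD)$ as
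the top of a finite tower of levelwise fibrations. The fibres are the
$\Omega$-spectra $\prod_i \Omega^j \bfD(c_i)$ for $0 \le j \le d$, where
$i$ runs over the $j$-cells, and their homotopy groups are
$\prod_i \pi_{*+j}(\bfD(c_i))$. Hence, on diagrams of $\Omega$-spectra,
$\map_{\cali}(Y_+,-)$ preserves weak equivalences and lowers connectivity
by at most~$d$. It also commutes with homotopy fibres.

Since $\bfr$ is a natural weak equivalence, $\bfR$ preserves weak
equivalences, connectivity and homotopy fibre sequences. Combining these
observations gives \eqref{formal: excisive} and~\eqref{formal: connective}.

For $P = \calc(-,S)_+$ the map $\bft$ is $\map_{\cali}(Y_+,-)$ applied to
the weak equivalence $\bfr \colon \bfE(-,S) \to \bfR\bfE(-,S)$ of diagrams
of $\Omega$-spectra. Assertion~\eqref{formal: finite} follows by
suspension, the Five-Lemma and induction on the number of cells.
\end{proof}

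\section{A topological version of the orbit category}
\label{sec: Orbit category}

In this section we move the data of Theorem~\ref{the: main} to a
topological category. Choose one orbit of each type that occurs in~$X$,
and let $\calo_0 \subset \Or(G)$ be the full subcategory on these orbits.
By~(C) it has finitely many objects. Since $X$ is built from cells
$S \times D^k$ with $S$ in $\calo_0$, the functor $X_+$ restricts to an
$\calo_0$-complex. Moreover
$X_+ \sma_{\calo_0} \bfD \cong X_+ \sma_{\Or(G)} \bfD$ for every $\bfD$,
because this is true for cells and both sides commute with colimits. So we
may work over $\calo_0$ instead of $\Or(G)$.

For objects $S$ and $T$ of $\calo_0$ let $\calh(S,T)$ be the following
groupoid. Its objects are the $G$-maps $S \to T$, and its morphisms
$f \to f'$ are the natural transformations from $\calg^G(f)$ to
$\calg^G(f')$. Let $\calo(S,T)$ be the classifying space of $\calh(S,T)$.
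Horizontal composition makes these spaces the morphism spaces of a
topological category $\calo$, which contains $\calo_0$ and has the same
objects.

\begin{lemma}
\label{lem: morphism spaces}
There is a bijection $\pi_0\calo(G/H,T) \cong Z_GH \backslash T^H$,
natural for $G$-maps in~$T$. The homology of every morphism space of
$\calo$ is degreewise finitely generated.
\end{lemma}

\begin{proof}
A $G$-map $f \colon G/H \to T$ corresponds to the point $f(eH) \in T^H$. A
morphism $f \to f'$ is a family of elements $\eta_s \in G$, $s \in G/H$,
with $\eta_s f(s) = f'(s)$ and $\eta_{gs} = g\eta_s g^{-1}$. It is
determined by $z = \eta_{eH}$, which can be any element of $Z_GH$ with
$zf(eH) = f'(eH)$. Thus $\calh(G/H,T)$ is the transport groupoid of the
$Z_GH$-set $T^H$, and the first claim follows.

Let $T = G/L$, and recall that $H$ and $L$ are finite. If $gL \in T^H$,
then $h \mapsto g^{-1}hg$ is a homomorphism $H \to L$. If $g$ and $g'$
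give the same homomorphism, then $g'g^{-1} \in Z_GH$. Hence $T^H$ has
finitely many $Z_GH$-orbits. The stabilizers $Z_GH \cap gLg^{-1}$ are
finite. So $\calo(G/H,T)$ is homotopy equivalent to a finite disjoint
union of classifying spaces of finite groups.
\end{proof}

For an $\calo$-complex $P$ and an object $S$ put
\[
P[S] = P \sma_{\calo} \pi_0\calo(S,-)_+ .
\]
This is a pointed $CW$-complex, which is finite if $P$ is finite. Since
$P(S) = P \sma_{\calo} \calo(S,-)_+$, there is a natural map
$P(S) \to P[S]$.

Define $\widehat{X}(S) = X_+ \sma_{\calo_0} \calo(S,-)_+$. This is an
$\calo$-complex with one cell for each equivariant cell of~$X$.
Associativity of coends gives, for every covariant functor $\bfD$
on~$\calo$, a natural isomorphism
\begin{equation}
\label{eq: induction}
\widehat{X} \sma_{\calo} \bfD \cong X_+ \sma_{\calo_0} \bfD .
\end{equation}
Take $\bfD = \pi_0\calo(G/H,-)_+$. By Lemma~\ref{lem: morphism spaces},
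and because passage to $Z_GH$-orbits commutes with coends, we obtain
\begin{equation}
\label{eq: quotient}
\widehat{X}[G/H] \cong (Z_GH \backslash X^H)_+ .
\end{equation}

It remains to extend the coefficients. This is where we use that $\bfE$
comes from a homotopy functor on groupoids.

\begin{lemma}
\label{lem: extension}
Among functors $\cali^{\op} \times \calo_0 \to \Omega\text{-}\SPECTRA$,
there is a chain of objectwise weak equivalences from $\bfE$ to a functor
$\widehat{\bfE}$ that extends to $\cali^{\op} \times \calo$.
\end{lemma}

\begin{proof}
Using the weak equivalences
$\bfF \to \bfR\bfF \leftarrow |\operatorname{Sing} \bfR\bfF|$, we may
assume that $\bfF$ takes values in $\Omega$-spectra and is levelwise the
realization of a functor to pointed simplicial sets. The simplicial spaces
below then come from bisimplicial sets, so realization preserves
degreewise weak equivalences between them.

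Write $\calg^{[k]}$ for the groupoid of functors from
$[k] = \{0 < \dots < k\}$ to a groupoid $\calg$, and set
\[
\widehat{\bfE}(c,S) =
\bigl|\, [k] \mapsto \bfF\bigl(c,\calg^G(S)^{[k]}\bigr) \,\bigr| .
\]
The inclusions $\calg \to \calg^{[k]}$ of the constant functors are
equivalences. So $\bfF(c,-)$ takes them to weak equivalences of
$\Omega$-spectra, and these are levelwise weak equivalences. After
realization we get a natural levelwise weak equivalence
$\bfE \to \widehat{\bfE}$. In particular $\widehat{\bfE}$ takes values in
$\Omega$-spectra.

A $k$-simplex in the nerve of $\calh(S,T)$ defines a functor
$\psi \colon [k] \times \calg^G(S) \to \calg^G(T)$, and hence a functor
\[
\calg^G(S)^{[k]} \to \calg^G(T)^{[k]}, \qquad
u \mapsto \psi \circ (\id_{[k]},u).
\]
This assignment respects simplicial operators, identities and composition.
Applying $\bfF(c,-)$ and realizing, we obtain the required action maps
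$\calo(S,T)_+ \sma \widehat{\bfE}(c,S) \to \widehat{\bfE}(c,T)$.
\end{proof}

\section{Approximation by finite complexes}
\label{sec: Approximation}

In this section we show that the homology of the spaces $P[S]$ controls
how many cells are needed to build~$P$.

\begin{lemma}
\label{lem: lowest homology}
If the $\calo$-complex $Q$ has no cells of dimension $< k$, then
$\wH_k(Q(S)) \to \wH_k(Q[S])$ is bijective.
\end{lemma}

\begin{proof}
Let $Q_j$ be the $j$-skeleton. The map
$(Q_j/Q_{j-1})(S) \to (Q_j/Q_{j-1})[S]$ is a wedge of maps
\[
\calo(S,T)_+ \sma S^j \to \pi_0\calo(S,T)_+ \sma S^j .
\]
These spaces have no reduced homology below degree $j$, and the maps are
bijective on~$\wH_j$. For both $Q(S)$ and $Q[S]$, the group $\wH_k$ is
therefore the cokernel of the boundary map
$\wH_{k+1}(Q_{k+1}/Q_k) \to \wH_k(Q_k/Q_{k-1})$, and the two boundary maps
are isomorphic.
\end{proof}

\begin{proposition}
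\label{pro: approximation}
Let $P$ be a simply connected $\calo$-complex and let $m \ge 2$. Suppose
that $\wH_k(P[S])$ is finitely generated for all $S$ and all $k \le m$.
Then there is a map $K \to P$ from a finite simply connected
$\calo$-complex that induces isomorphisms $\pi_k(K(S)) \to \pi_k(P(S))$
for all $S$ and all $k \le m$.
\end{proposition}

\begin{proof}
For $k = 1,\dots,m$ we construct a $k$-connected map $K \to P$ with $K$
finite and simply connected. For $k = 1$ take $K = *$. Let $2 \le k \le m$
and suppose that $K \to P$ is $(k-1)$-connected. By Lemma~\ref{lem: CW} we
may assume that $K$ is a subcomplex and that $Q = P/K$ has no cells of
dimension~$< k$; this does not change the homotopy types of the
spaces~$P[S]$. The relative Hurewicz theorem and
Lemma~\ref{lem: lowest homology} give
\begin{equation}
\label{eq: Hurewicz}
\pi_k\bigl(P(S),K(S)\bigr) \cong \wH_k(Q(S)) \cong \wH_k(Q[S]).
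\end{equation}
This group is finitely generated, because $K[S]$ is finite and the
sequence
\[
\wH_k(P[S]) \to \wH_k(Q[S]) \to \wH_{k-1}(K[S])
\]
is exact. For each of the finitely many objects $S$ choose finitely many
generators. For each generator attach a cell $\calo(-,S) \times D^k$ to
$K$, and use the generator to extend the map to~$P$. We obtain a finite
complex $K'$ and a map $K' \to P$. The pairs $(K'(S),K(S))$ are
$(k-1)$-connected, and $\pi_k(K'(S),K(S)) \to \pi_k(P(S),K(S))$ is
surjective. By the exact sequence of a triple, $K' \to P$ is
$k$-connected.

Now let $K \to P$ be $m$-connected. Each $K(S)$ is simply connected, and
its homology is degreewise finitely generated by
Lemma~\ref{lem: morphism spaces}. By Serre's theorem, the kernel of the
surjection $\pi_m(K(S)) \to \pi_m(P(S))$ is finitely generated. Attach
finitely many $(m+1)$-cells along generators of these kernels, and extend
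the map to $P$ by nullhomotopies. This does not affect $\pi_k$ for
$k < m$. It replaces $\pi_m(K(S))$ by a quotient in which the kernel has
been killed, and this quotient maps bijectively to $\pi_m(P(S))$.
\end{proof}

\section{Commuting homotopy limits and smash products}
\label{sec: Commuting}

We can now reduce the main theorem to the case of a finite complex.

\begin{proof}[Proof of Theorem~\ref{the: main}]
By Lemma~\ref{lem: extension} and
Lemma~\ref{lem: formal}~\eqref{formal: excisive} we may assume that $\bfE$
is defined on $\cali^{\op} \times \calo$. Then~\eqref{eq: induction}
identifies the map in the theorem with
$\bft \colon \bfA(\widehat{X}) \to \bfB(\widehat{X})$ for $\calc = \calo$.
If $n < N-d$, then all groups in question vanish by
Lemma~\ref{lem: formal}~\eqref{formal: connective}. Otherwise put
\[
P = S^2 \sma \widehat{X}, \qquad m = n+d-N+2 \ge 2.
\]
By the suspension isomorphism it suffices to show that
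$\bft \colon \bfA(P) \to \bfB(P)$ is bijective on $\pi_q$ for $q \le n+2$.

The complex $P$ is simply connected, as it has no cells of
dimension~$< 2$. By~\eqref{eq: quotient} and~(D) it satisfies the
hypothesis of Proposition~\ref{pro: approximation}. Let $K \to P$ be the
resulting map. By Lemma~\ref{lem: CW} we may assume that $P$ arises from
$K$ by attaching cells of dimension $\ge m+1$ along pointed maps. Let $L$
be the union of $K$ and all $(m+1)$-cells. It is the mapping cone of a map
\[
\varphi \colon V = \bigvee_i \calo(-,S_i)_+ \sma S^m \to K .
\]

Let $h_*$ be either $\pi_*\bfA$ or $\pi_*\bfB$, and let
$q \le n+2 = m+N-d$. The cells of $L/K$ have dimension $m+1$ and those of
$P/L$ have dimension $\ge m+2$. So
Lemma~\ref{lem: formal}~\eqref{formal: connective} gives
$h_q(L/K) = h_q(P/L) = h_{q+1}(P/L) = 0$. Therefore
$h_q(L) \cong h_q(P)$, and the sequence
\begin{equation}
\label{eq: final}
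h_q(V) \xrightarrow{\varphi_*} h_q(K) \to h_q(P) \to 0
\end{equation}
is exact. Each attaching map $S^m \to K(S_i)$ becomes nullhomotopic in
$P(S_i)$. It is thus already nullhomotopic in $K(S_i)$, since
$\pi_m(K(S_i)) \to \pi_m(P(S_i))$ is injective. Hence $\varphi$ is
nullhomotopic, and both vertical maps in the commutative square
\begin{equation}
\label{eq: square}
\begin{array}{ccc}
\pi_q(\bfA(K)) & \xrightarrow{\;\pi_q(\bft)\;} & \pi_q(\bfB(K)) \\[1mm]
\big\downarrow & & \big\downarrow \\[1mm]
\pi_q(\bfA(P)) & \xrightarrow{\;\pi_q(\bft)\;} & \pi_q(\bfB(P))
\end{array}
\end{equation}
are bijective. The upper map is bijective by
Lemma~\ref{lem: formal}~\eqref{formal: finite}, and so the lower one is
too.
\end{proof}

\section{The almost finitely generated version}
\label{sec: Almost}

In this section we prove Addendum~\ref{add: almost}. The only new idea is
to attach cones on Moore spaces as well as cells.

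We begin with the necessary algebra. Almost trivial groups clearly form a
Serre class. Hence almost isomorphisms satisfy the Five-Lemma and the
two-out-of-three property.

\begin{lemma}
\label{lem: Serre class}
Almost finitely generated groups form a Serre class. If all homology
groups of a simply connected space lie in this class, then so do its
homotopy groups.
\end{lemma}

\begin{proof}
A group $A$ is almost finitely generated if and only if $rA$ is finitely
generated for some $r \ge 1$. Indeed, if $r$ annihilates $\tors A$, then
$rA$ is a quotient of $A/\tors A$. Conversely, if $rA$ is finitely
generated, then $r \tors A$ is finite and
$A/\tors A \cong r(A/\tors A)$ is a quotient of~$rA$. Closure under
subgroups and quotients follows. If $rA'$ and $s(A/A')$ are finitely
generated, then $sA \subset A' + A''$ with $A''$ finitely generated, so
$rsA \subset rA' + A''$. This gives closure under extensions.

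By Serre's theorem modulo a class (\cite{Serre}, \cite[Chapter~9,
Section~6]{Spanier}), the second claim holds for any Serre class closed
under $\otimes$, $\Tor$ and $A \mapsto H_j(BA)$ for $j > 0$. Our groups
have the form $\bbZ^s \oplus C$ with $rC = 0$, so closure under $\otimes$
and $\Tor$ is clear. The group $C$ is a directed union of finite sums of
cyclic groups of order dividing~$r$. The K\"unneth formula shows first
that $r$ annihilates $H_j(BC)$ for $j > 0$, and then that
$H_j(B(\bbZ^s \oplus C))$ is almost finitely generated.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add: almost}]
For $j,r \ge 1$ let $M^j_r = S^j \cup_r D^{j+1}$. Call an $\calo$-complex
\emph{almost finite} if it has a finite filtration by subcomplexes in
which each quotient is finite or of the form $M^j_r \sma Z$ for some
$\calo$-complex~$Z$. Since $M^j_r \sma Z$ is the mapping cone of the
degree $r$ map of $S^j \sma Z$, every reduced homology theory takes it to
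groups annihilated by~$r^2$. Thus, for almost finite $K$, the homology
groups of $K(S)$ and $K[S]$ are almost finitely generated, and
$\bft \colon \bfA(K) \to \bfB(K)$ induces almost isomorphisms in all
degrees.

Make the same reductions as in Section~\ref{sec: Commuting}, define $P$
and $m$ as there, and repeat the proof of
Proposition~\ref{pro: approximation} with almost finite complexes~$K$. The
groups~\eqref{eq: Hurewicz} are now almost finitely generated. Choose $r$
annihilating their torsion subgroups. Attach finitely many $k$-cells as
before, for generators modulo torsion. A torsion element is represented by
a map from $S^{k-1}$ to the homotopy fibre of $K(S) \to P(S)$, and this
map extends over $M = M^{k-1}_r$. The extension is a map of pairs
$(CM,M) \to (P(S),K(S))$, where $CM$ is the reduced cone. After making its
restriction to $M$ cellular, use it to attach $\calo(-,S)_+ \sma CM$
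to~$K$ and to extend the map to~$P$. Doing this for all torsion elements
and all $S$ adds one filtration quotient $M^k_r \sma Z$, with $Z$ a wedge
of functors $\calo(-,S)_+$. So the new complex $K'$ is almost finite. The
new cells have dimension $\ge k$, and the groups $\pi_k(K'(S),K(S))$
surject onto the groups~\eqref{eq: Hurewicz}. As before, $K' \to P$ is
$k$-connected.

When $K \to P$ has become $m$-connected, the kernels of
$\pi_m(K(S)) \to \pi_m(P(S))$ are almost finitely generated by
Lemma~\ref{lem: Serre class}. Kill generators modulo torsion with finitely
many $(m+1)$-cells. The new kernels are quotients of the torsion subgroups
of the old ones, so a single integer $s \ge 1$ annihilates them all.

Now form $\varphi \colon V \to K$ as in Section~\ref{sec: Commuting}. Its
composite with the degree $s$ map of $V$ is nullhomotopic, so
$s\varphi_* = 0$ in~\eqref{eq: final}. Hence the vertical maps
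in~\eqref{eq: square} are almost isomorphisms. The upper map is one
because $K$ is almost finite, and therefore so is the lower map.
\end{proof}

\end{document}
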